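\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sC}{{}^*\C}
\newcommand{\sR}{{}^*\R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Degree bounds for the polydisc Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
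By the polydisc Nullstellensatz, an ideal whose variety avoids the closed unit polydisc contains a polynomial without zeros there. Finding such a polynomial is the main step in stabilizing a multidimensional linear system. We bound its degree for arbitrary ideals.

Suppose that the ideal is generated in degree $d$ in $n$ variables, and that its variety avoids the open polydisc of radius $1+\eps$. Then degree $(nd/\eps)^{O(n)}$ suffices, and degree $d^n$ can be necessary. Our main result is that for fixed $n$ and $d$ the degree is only polylogarithmic in $1/\eps$. It is derived from Hermitian sum of squares certificates of degree $O(\log^2(1/\eps))$. In three variables we determine the exact order of growth, which is $\log^2(1/\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $s\in\C[z]=\C[z_1,\dots,z_n]$ is called \emph{stable} if it has no zero in the closed unit polydisc
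\[
 \{z\in\C^n : \|z\|_\infty\le 1\}.
\]
The \emph{polydisc Nullstellensatz} (see Bridges, Mines, Richman and Schuster \cite{bmrs}) says that an ideal $I\subset\C[z]$ contains a stable polynomial if and only if its variety $\V(I)$ avoids this polydisc. We say that a set has \emph{margin} $\eps$ if all its points satisfy $\|z\|_\infty\ge 1+\eps$. Let $S(n,d,\eps)$ be the least $k$ with the following property: every ideal which is generated in degree at most $d$, and whose variety has margin $\eps$, contains a stable polynomial of degree at most $k$.

The problem of making this Nullstellensatz effective comes from control theory. A linear system in $n$ independent variables can be stabilized by output feedback exactly if the ideal of its reduced minors contains a stable polynomial, and a controller is built from that polynomial (Lin \cite{lin}). Margins of stabilizability are studied in \cite{yxk}. Constructions are known for $n=2$ \cite{gb}, for varieties that decompose into pieces defined in two variables \cite{llgx}, and for zero-dimensional ideals, where Bouzidi, Cluzeau, Moroz and Quadrat \cite{bcmq} gave an exact algorithm. They rely on eliminating all but one or two of the variables. For general ideals in $n\ge3$ variables we know of no earlier degree bound.

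In this paper we prove such bounds. For $n\ge2$, $d\ge3$ and $0<\eps\le1$, which we assume throughout, they read
\[
 d^n\ \le\ S(n,d,\eps)\ \le\ \min\Big\{(nd/\eps)^{O(n)},\ C(n,d)\log^{2n-4}(2/\eps)\Big\}.
\]
The first upper bound is explicit and elementary (Theorem~\ref{th:explicit}).

The main result is the second upper bound (Corollary~\ref{co:polylog}), which occupies Sections~\ref{se:cert} and~\ref{se:points}. We show that a variety with margin $\eps$ has a Hermitian sum of squares certificate of degree $O(\log^2(2/\eps))$ (Theorem~\ref{th:cert}). By duality, a missing certificate gives a Hermitian form for which all coordinates act as contractions. We localize this form on all scales at once, and then recover from it a point of the variety in the polydisc. Since this step uses an ultrapower, the constant $C(n,d)$ is not explicit.

Section~\ref{se:lower} contains the lower bounds. A family of quartic space curves requires degree $c\log^2(1/\eps)$ (Theorem~\ref{th:lower}). Hence for $n\ge3$ there is no bound in terms of $n$ and $d$ alone, and
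\[
 S(3,d,\eps)\ =\ \Theta\big(\log^2(1/\eps)\big)\qquad\text{as }\eps\to0,\text{ for every fixed }d\ge4 .
\]
For $n\ge4$ the exact exponent of the logarithm remains open, see Section~\ref{se:outlook}.

\section{Preliminaries}

\subsection{Varieties and degrees}
We use the following standard facts. Let $I$ be generated in degree at most $d$, and let $W\subset\C^n$ be irreducible of dimension $m$ and degree $D$.
\begin{itemize}
\item The degrees of the irreducible components of $\V(I)$ sum to at most $d^n$. The variety $W$ is cut out by polynomials of degree at most $D$, and the closure of its image under a polynomial map of degree $r$ has degree at most $r^mD$ (consequences of the B\'ezout inequality, see \cite{heintz}).
\item If $s$ vanishes on $\V(I)$, then $s^{d^n}\in I$ (Koll\'ar \cite{kollar}).
\item The space $P_k(W)$ of restrictions to $W$ of polynomials of degree at most $k$ has dimension at most $D\binom{k+m}{m}$ (Chardin \cite{chardin}).
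\end{itemize}

\begin{lemma}\label{le:reduce}
Let $\V(I)$ avoid the closed unit polydisc, and let $M\ge1$. Suppose that on each component $W$ of dimension at most $n-2$ some stable polynomial of degree at most $M\deg W$ vanishes. Then $I$ contains a stable polynomial of degree at most $Md^{2n}$.
\end{lemma}

\begin{proof}
The equation of a component of dimension $n-1$ is stable. Multiply the polynomials belonging to all components and raise the product to the power $d^n$.
\end{proof}

\subsection{Infinitesimals}\label{se:ultra}
Let $\sR$ and $\sC=\sR[i]$ be the ultrapowers with respect to a nonprincipal ultrafilter on $\N$. For $x,y\in\sC$ we write
\[
\begin{aligned}
 x\lesssim y&\quad\text{if }|x|\le N|y|\text{ for some }N\in\N,\\
 x\ll y&\quad\text{if }N|x|\le|y|\text{ for all }N\in\N,\\
 x\sim y&\quad\text{if }x-y\ll y .
\end{aligned}
\]
In particular, $x\sim0$ means $x=0$. Let $\cO=\{x:x\lesssim1\}$, and let $\st:\cO\to\C$ be the standard part. We use \emph{saturation}: countably many internal conditions on countably many unknowns can be satisfied simultaneously if any finitely many of them can.

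Fix an infinitesimal $\eps>0$. Call $x$ \emph{moderate} if $|x|\le\eps^{-N}$ for some $N\in\N$, and \emph{negligible} if $|x|\le\eps^N$ for all $N\in\N$. A maximal subfield of a convex subring of a real closed field is real closed and maps isomorphically onto the residue field (see \cite{dl}). Hence the ring of moderate numbers has a retraction $\pi$ onto an algebraically closed subfield such that $x-\pi(x)$ is always negligible. This ring homomorphism commutes with conjugation and preserves weak inequalities. Its image contains no negligible number except $0$.

\section{Bounds based on projections}

We first enclose a variety in a hypersurface while keeping track of its distance from the origin. Balls are open and Euclidean.

\begin{lemma}\label{le:proj}
Let $W\subset\C^n$ be irreducible of degree at most $D$ and disjoint from the ball of radius $R$ around $0$. Then some polynomial of degree at most $D$ vanishes on $W$ and has no zero in the ball of radius $R/(4D)^{n/2}$ around $0$.
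\end{lemma}

\begin{proof}
For a hypersurface there is nothing to show. Otherwise the cone over $W$ lies in the zero set of a form $G\ne0$ of degree at most $D$. Let $e$ maximize $|G|$ on the unit sphere. For a unit vector $v\perp e$, the polynomial $G(e+\zeta v)/G(e)$ equals $1$ at $\zeta=0$, and its modulus is at most $(1+|\zeta|^2)^{D/2}\le\sqrt3$ for $|\zeta|\le D^{-1/2}$. By Jensen's inequality its zeros satisfy $|\zeta|\ge(3D)^{-1/2}$. So the orthogonal projection along $e$ shortens each point of $W$ by a factor of at most $\sqrt{1+3D}\le2\sqrt D$. Thus the projection is proper on $W$. Its image is an irreducible variety in $\C^{n-1}$ of degree at most $D$ which avoids the ball of radius $R/(2\sqrt D)$. Repeat until a hypersurface is reached.
\end{proof}

The loss in the radius can be paid for by a power map. This is the device behind Purbhoo's cyclic resultants \cite{purbhoo}.

\begin{thm}\label{th:explicit}
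Let $r=\lceil 8n^2\eps^{-1}\log(2n^2d/\eps)\rceil$. Then $S(n,d,\eps)\le d^{2n}r^{n-1}$.
\end{thm}

\begin{proof}
Let $W$ be a component of dimension at most $n-2$. Its image under $z\mapsto(z_1^r,\dots,z_n^r)$ has degree at most $(rd)^n$ and avoids the ball of radius $(1+\eps)^r$. Since $rd\le(2n^2d/\eps)^3$, we have $(1+\eps)^r\ge e^{r\eps/2}\ge(rd)^{n^2}$. Lemma~\ref{le:proj} gives a polynomial $P$ of degree at most $r^{n-2}\deg W$ which vanishes on the image and has no zero in the ball of radius $2^{-n}(rd)^{n^2/2}>\sqrt n$. So $P(z_1^r,\dots,z_n^r)$ is stable and vanishes on $W$, and Lemma~\ref{le:reduce} applies.
\end{proof}

We also record a uniform \L ojasiewicz inequality (compare \cite{jks}).

\begin{cor}\label{co:loj}
Let $W$ be irreducible of degree at most $D$ with margin $\eps$. Let $f_1,\dots,f_e$ be a basis of the polynomials of degree at most $D$ vanishing on $W$, with orthonormal coefficient vectors. Then $\max_l|f_l(b)|\ge c\,\eps^D$ whenever $\|b\|_\infty\le1$, where $c=c(n,D)>0$.
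\end{cor}

\begin{proof}
Lemma~\ref{le:proj}, centered at $b$, gives $P$ in the span of the $f_l$ with $P(b)=1$ and without zeros within distance $\eps/(4D)^{n/2}$ of $b$. Factoring $P$ on lines through $b$ shows that $|P|=O(\eps^{-D})$ on the unit polydisc. The same bound then holds for its coefficients.
\end{proof}

\section{Hermitian certificates}\label{se:cert}

Let $\rho>1$. A \emph{certificate of degree $k$ and radius $\rho$} for a variety $W$ is an identity
\begin{equation}\label{eq:cert}
 1+\langle u_0(z),u_0(w)\rangle+\sum_{j=1}^n(\rho^2-z_j\bar w_j)\,\langle u_j(z),u_j(w)\rangle\ =\ 0,\qquad z,w\in W,
\end{equation}
where $u_0$ is a vector over $P_{k+1}(W)$ and $u_1,\dots,u_n$ are vectors over $P_k(W)$. Its existence is a semidefinite feasibility problem.

\begin{ex}
On $W=\{z_1z_2=c\}$ with $c>\rho^2$ we have
\[
 (c^2-\rho^4)+(\rho^2-z_1\bar w_1)z_2\bar w_2+(\rho^2-z_2\bar w_2)\rho^2\ =\ 0 .
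\]
After rescaling, this is a certificate of degree one.
\end{ex}

A certificate yields a stable polynomial by Agler's lurking isometry argument \cite{agler}. For related determinantal representations of hypersurfaces see \cite{gkvw}.

\begin{lemma}\label{le:det}
If $W$ has a certificate of degree $k$, then a stable polynomial of degree at most $n\dim P_k(W)$ vanishes on $W$.
\end{lemma}

\begin{proof}
We may assume that each of $u_1,\dots,u_n$ has $\dim P_k(W)$ entries. Put $u=(u_1,\dots,u_n)$, and let $Z(z)$ be the diagonal matrix which multiplies the $j$-th block by $z_j$. By \eqref{eq:cert}, the assignment $Z(z)u(z)\mapsto(\rho u(z),u_0(z),1)$, $z\in W$, extends to an isometry on the linear span. So $u(z)\neq0$, and there is a matrix $T$ with $\|T\|\le1/\rho$ and $TZ(z)u(z)=u(z)$ on $W$. Take $\det(1-TZ(z))$.
\end{proof}

\begin{lemma}\label{le:dual}
If $W$ has no certificate of degree $k$ and radius $\rho$, then there is a positive semidefinite Hermitian form on $P_{k+1}(W)$ whose seminorm satisfies $\|1\|=1$ and $\|z_jp\|\le\rho\|p\|$ for all $j$ and all $p\in P_k(W)$.
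\end{lemma}

\begin{proof}
The left hand sides of \eqref{eq:cert}, without the term $1$, form a convex cone in the finite-dimensional real space of Hermitian kernels over $P_{k+1}(W)$. This cone misses $-1$, so some linear functional $L\ne0$ is nonnegative on it. Put $\|p\|^2=L\big(p(z)\overline{p(w)}\big)$. Then $\|z^\alpha\|\le\rho^{|\alpha|}\|1\|$, and hence $\|1\|\neq0$.
\end{proof}

\subsection*{Localizing a form}
We now reweight such a form until it resembles evaluation at a point. What matters is that the errors are \emph{relative}, down to a threshold $\delta$. As in Newman's approximation of $|x|$ \cite{newman}, we use geometrically spaced scales. The last step adapts Rota's renorming argument \cite{rota}.

\begin{prop}\label{pr:local}
For $m\in\N$ and $\eta>0$ there is a constant $C$ with the following property. Let $0<\delta\le\frac12$. Let $\langle\,,\rangle_0,\dots,\langle\,,\rangle_n$ be positive semidefinite Hermitian forms on the polynomials in $X_1,\dots,X_m$ of degree at most $C\log^2(1/\delta)+2$. Assume that $\|1\|_0>0$, and that $\|p\|_j\le\|p\|_0$ and $\|X_lp\|_0\le\|p\|_0$ whenever defined.

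Then there are $\mu\in\C^m$ with $\|\mu\|_\infty\le3$ and finitely many polynomials $q_\alpha$ of degree at most $C\log^2(1/\delta)$ such that the forms $[p,p']_j=\sum_\alpha\langle pq_\alpha,p'q_\alpha\rangle_j$ satisfy $[1,1]_0=1$ and
\begin{equation}\label{eq:local}
 \Big|[p,p']_j-p(\mu)\overline{p'(\mu)}\,[1,1]_j\Big|\ \le\ \eta\,|p(\mu)p'(\mu)|\,[1,1]_j+\delta
\end{equation}
for all $j$ and all monomials $p,p'$ of degree at most two.
\end{prop}

\begin{proof}
All $O$-constants depend only on $m$. Choose $\theta\le1/100$ small and $C_1$ large in terms of $m$ and $\eta$. Set $M=\lceil C_1\log(1/\delta)\rceil$ and $B=\lceil e(M+2)/\theta^2\rceil$.

\emph{Step 1: an extremal product.} For $1\le l\le m$ and $0\le s\le M$ consider
\[
 \ell_{ls}=a_{ls}2^{-s}+b_{ls}X_l,\qquad \ell'_{ls}=-\bar b_{ls}2^{-s}+\bar a_{ls}X_l,\qquad |a_{ls}|^2+|b_{ls}|^2=1 .
\]
Choose the coefficients so that $q=\prod\ell_{ls}^B$ has maximal seminorm $\|q\|_0$. The maximum is positive, and we scale all forms so that it equals $1$. The degree of $q$ is at most $m(M+1)B\le C\log^2(1/\delta)$. Put $\tau_{ls}=\ell'_{ls}/\ell_{ls}$. By maximality,
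\[
 \Big\|\prod(\ell_{ls}+\zeta_{ls}\ell'_{ls})^B\Big\|_0\ \le\ \prod(1+|\zeta_{ls}|^2)^{B/2}.
\]
The coefficient of $\zeta^\alpha$ in this product is $\tau^\alpha q\prod\binom B{\alpha_{ls}}$. Cauchy's estimate on $|\zeta_{ls}|^2=\alpha_{ls}/B$, together with $\binom Ba\ge(B/a)^a$, gives
\begin{equation}\label{eq:cauchy}
 \|\tau^\alpha q\|_0\ \le\ \prod(e\alpha_{ls}/B)^{\alpha_{ls}/2}\ \le\ \theta^{|\alpha|}\qquad\text{if all }\alpha_{ls}\le M+2 .
\end{equation}

\emph{Step 2: one scale for each variable.} Fix $l$ and omit it from the notation. We have
\[
 2^{-s}/\ell_s=\bar a_s-b_s\tau_s,\qquad X/\ell_s=\bar b_s+a_s\tau_s .
\]
From $\|Xq/\ell_0\|_0\le\|q/\ell_0\|_0$ and \eqref{eq:cauchy} we get $|b_0|\le|a_0|+2\theta$, hence $|a_0|\ge1/3$. Moreover,
\[
 (\bar a_s-b_s\tau_s)(\bar b_{s+1}+a_{s+1}\tau_{s+1})=2(\bar b_s+a_s\tau_s)(\bar a_{s+1}-b_{s+1}\tau_{s+1}).
\]
Multiplying by $q$ and taking seminorms gives $|a_sb_{s+1}|\le2|b_sa_{s+1}|+9\theta$. So $|b_s|\le|a_s|$ implies $|b_{s+1}|\le2|a_{s+1}|+13\theta$, and then $|a_{s+1}|\ge1/3$.

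Select the first $s$ with $|b_s|>|a_s|$, or $s=M$ if there is none. From now on $a_l,b_l,\tau_l$ and $r_l=2^{-s}$ refer to the scale selected for $X_l$. Put $\mu_l=r_l\bar b_l/\bar a_l$ and $\kappa_l=\bar a_l-b_l\tau_l$. Then
\begin{equation}\label{eq:scale}
 |a_l|\ge\tfrac13,\qquad|\mu_l|\le3,\qquad r_l\le|\mu_l|+2^{-M},\qquad (X_l-\mu_l)\kappa_l=r_l\tau_l/\bar a_l .
\end{equation}

\emph{Step 3: renorming.} For polynomials $P$ in $\tau_1,\dots,\tau_m$ of degree at most two in each variable, define seminorms by
\[
 N_j(P)^2=\sum_{\alpha\in\{0,\dots,M\}^m}(2\theta)^{-2|\alpha|}\,\|P\tau^\alpha q\|_j^2 .
\]
If $P$ is a monomial, then by \eqref{eq:cauchy} the term with index $\alpha$ is at most $4^{-|\alpha|}$. Thus $N_j(1)=O(1)$, while $N_0(1)\ge1$. Shifting the summation index gives $N_j(\tau_lP)\le2\theta N_j(P)+O(2^{-M})$. Hence every nonconstant monomial satisfies $N_j(P)\le2\theta N_j(1)+O(2^{-M})$.

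Let $\kappa=\prod_l\kappa_l^2$. Its constant term has modulus at least $9^{-m}$, so $N_j(1)=O(N_j(\kappa)+2^{-M})$. In particular $N_0(\kappa)$ is bounded away from zero. Let $p$ be a monomial in $X$ of degree at most two. By \eqref{eq:scale}, $(p-p(\mu))\kappa$ is a polynomial in $\tau$ without constant term, of degree at most two in each variable, with coefficients $O(|p(\mu)|+2^{-M})$. Therefore
\[
 N_j\big((p-p(\mu))\kappa\big)\ \le\ O(\theta)\,|p(\mu)|\,N_j(\kappa)+O(2^{-M}).
\]
The functions $q_\alpha=(2\theta)^{-|\alpha|}\kappa\tau^\alpha q/N_0(\kappa)$ are polynomials of degree at most $m(M+1)B$, since $B\ge M+2$. For them \eqref{eq:local} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{From Hermitian forms to points}\label{se:points}

In the limit, Proposition~\ref{pr:local} will produce the following structure. Let $E\subset\sC$ be a countable algebraically closed field which is stable under conjugation. Let $A$ be a countable integral domain containing $E$ whose fraction field $K$ is algebraically closed, and let $z_1,\dots,z_n\in A$. Given an $E$-sesquilinear map $\langle\,,\rangle_0:A\times A\to\sC$, put
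\begin{equation}\label{eq:notation}
\begin{gathered}
 \langle x,x'\rangle_j=\langle x,x'\rangle_0-\langle z_jx,z_jx'\rangle_0\quad(1\le j\le n),\\
 \lambda(x)=\langle x,1\rangle_0,\qquad h_j=\langle1,1\rangle_j\quad(0\le j\le n).
\end{gathered}
\end{equation}
We call the form \emph{point-like} if $h_0=1$, all $h_j$ are positive, $\lambda$ is injective, and
\begin{equation}\label{eq:pointlike}
 \lambda(xx')\sim\lambda(x)\lambda(x'),\qquad \langle x,x'\rangle_j\sim h_j\lambda(x)\overline{\lambda(x')}\qquad(0\le j\le n).
\end{equation}
We fix a point-like form. Our goal is an $E$-embedding $K\to\sC$ which sends $z$ into the unit polydisc (Proposition~\ref{pr:point}).

Extend $\lambda$ to $K$ by choosing a fraction for each element. Clearing denominators shows that $\lambda$ is still multiplicative up to $\sim$, and that
\begin{equation}\label{eq:add}
 \sum x_k=0\quad\Longrightarrow\quad\sum\lambda(x_k)\ll\max|\lambda(x_k)| .
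\end{equation}
An $E$-embedding $\iota$ of a subfield of $K$ into $\sC$ is \emph{admissible} if $\iota(x)\sim\lambda(x)$ for all $x$ in that subfield.

\begin{lemma}\label{le:extend}
Let $\iota$ be admissible on $K_0\subset K$.
\begin{enumerate}
\item[(a)] $\iota$ has an admissible extension to $K$.
\item[(b)] Let $K_0$ be algebraically closed, and suppose that $K_0=F[i]$ for $F=\iota^{-1}(\sR)$. Let $t\in K\setminus F$ satisfy $\im\lambda(t-c)\ll\lambda(t-c)$ for all $c\in F$. Then $t\notin K_0$, and the extension can be chosen with $\iota(t)$ real.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first extend $\iota$ to the algebraic closure of $K_0$. The extensions form a profinite set, so it suffices to treat finitely many nonzero elements $c_1,\dots,c_r$ of a finite Galois extension. For a nonzero polynomial in $T_0,\dots,T_r$ over $\sC$, define its initial form by substituting $T_l/\lambda(c_l)$ for $T_l$ ($l\ge1$), dividing by a largest coefficient, and taking standard parts. For a polynomial over $K$, first apply $\lambda$ to the coefficients. By \eqref{eq:add}, initial forms are multiplicative up to scalars. Hence $T_0+\dots+T_r$ divides the initial form of the norm $P\in K_0[T]$ of $T_0+\sum c_lT_l$. This is also the initial form of $\iota(P)=\prod_{\iota'}(T_0+\sum\iota'(c_l)T_l)$, where $\iota'$ runs over the extensions of $\iota$. So one of them satisfies $\iota'(c_l)\sim\lambda(c_l)$ for all $l$.

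Now let $K_0$ be algebraically closed and $t\notin K_0$. Since polynomials in $t$ split, it suffices to find $b\in\sC$ with
\begin{equation}\label{eq:ball}
 b-\iota(c)\sim\lambda(t-c)\qquad\text{for all }c\in K_0
\end{equation}
and to put $\iota(t)=b$. Among finitely many $c$, let $c_0$ minimize $|\lambda(t-c)|$. By \eqref{eq:add}, $b=\iota(c_0)+\lambda(t-c_0)$ works for all of them, so saturation applies. Alternating the two steps exhausts the countable field $K$.

(b) If $t=c_1+ic_2$ with $c_1,c_2\in F$, then $\lambda(t-c_1)\sim i\iota(c_2)$, which forces $c_2=0$. So $t\notin K_0$. Using $\iota(c_0)+\re\lambda(t-c_0)$ above, we find a real $b$ satisfying \eqref{eq:ball} for all $c\in F$. For $c=c_1+ic_2$ the real number $b-\iota(c_1)$ and the imaginary number $i\iota(c_2)$ cannot cancel. Hence \eqref{eq:add} gives \eqref{eq:ball} for $c$ as well.
\end{proof}

\subsection*{A local ring}
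Let $\bar K$ be the field $K$ with the conjugate $E$-algebra structure. The ring $K\otimes_E\sC\otimes_E\bar K$ is a domain, because $E$ is algebraically closed. We write $x$ and $\bar x$ for the two copies of $x\in K$ in it. Let $\cU_0$ be the subring of all finite sums
\begin{equation}\label{eq:U}
 w=\sum_k\gamma_k\,\frac{x_k\,\bar x'_k}{\lambda(x_k)\overline{\lambda(x'_k)}},\qquad\gamma_k\in\cO,\quad x_k,x_k'\in K\setminus\{0\},
\end{equation}
and put $\res(w)=\sum\st(\gamma_k)$. Let $g_0=1$ and $g_j=1-z_j\bar z_j$.

\begin{lemma}\label{le:res}
If $w_0,\dots,w_n$ are written as in \eqref{eq:U} and $\sum w_jg_j/h_j=0$, then $\sum\res(w_j)=0$.
\end{lemma}

\begin{proof}
After multiplying by $x\bar x/|\lambda(x)|^2$ for a common denominator $x$, we may assume that all $x_k,x_k'$ lie in $A$. Apply the $\sC$-linear map $x\bar x'\mapsto\langle x,x'\rangle_0$ and use \eqref{eq:pointlike}.
\end{proof}

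In particular, $\res:\cU_0\to\C$ is a well-defined ring homomorphism. Let $\cU$ be the localization of $\cU_0$ at its kernel, with maximal ideal $\mathfrak n$. The lemma extends to $w_j\in\cU$, and it shows that $z_j\ne1$. We pass to half-planes by setting
\[
 t_j=i\,\frac{1+z_j}{1-z_j},\qquad y_j=\frac{h_j}{|\lambda(1-z_j)|^2},\qquad G_j=\frac{t_j-\bar t_j}{2iy_j}.
\]
Then $G_j\in(1+\mathfrak n)g_j/h_j$. So for $w_j\in\cU$,
\begin{equation}\label{eq:rel}
 w_0+\sum_{j\ge1}w_jG_j=0\quad\Longrightarrow\quad\sum_{j\ge0}\res(w_j)=0 .
\end{equation}
An admissible embedding $\iota$ of $K$ extends, via $\bar x\mapsto\overline{\iota(x)}$, to the $\sC$-algebra generated by $\cU$. It satisfies $\st\iota(w)=\res(w)$ for $w\in\cU$, and $\iota(G_j)=\im\iota(t_j)/y_j$. We therefore look for an admissible $\iota$ with $\iota(G_j)\sim1$ for all $j$.

\subsection*{A mean value formula}
The next two lemmas are weighted, ring-theoretic relatives of cell decomposition with Lipschitz centers \cite{ccl} and of the Jacobian property \cite{hal} in valued fields.

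Let $J\subset\{1,\dots,n\}$ be such that the $t_j$, $j\in J$, are algebraically independent over $E$. Let $K_J\subset K$ be the algebraic closure of the field they generate over $E$, with derivations $\partial_j=\partial/\partial t_j$. Fix an admissible embedding $\iota$ of $K_J$, and write
\[
 |c|=|\iota(c)|,\qquad\omega(c)=\max_{j\in J}|\partial_jc|\,y_j\qquad(c\in K_J),
\]
with $\omega=0$ if $J$ is empty. A \emph{chain} over $\Sigma\subset K_J\setminus\{0\}$ is a finite sequence of nonzero elements in which each member $s$ lies in $\Sigma$ or satisfies a relation
\begin{equation}\label{eq:chain}
 \sum_km_ks^{e_k}=0\qquad\text{with}\qquad0<\max_k|m_ks^{e_k}|\lesssim\Big|\sum_ke_km_ks^{e_k}\Big| .
\end{equation}
Here $e_k\in\Z$, and each $m_k$ is a product of an element of $E$ and of integer powers of earlier members. Let $\cl(\Sigma)$ be the set of all members of such chains. It is a multiplicative group containing $E\setminus\{0\}$, and $\cl(\cl(\Sigma))=\cl(\Sigma)$. If $a,b\in\cl(\Sigma)$ and $|a|\lesssim|a+b|$, then $a+b\in\cl(\Sigma)$.

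\begin{lemma}\label{le:chart}
Let $\Sigma\subset K_J\setminus\{0\}$ be finite. After renumbering $J=\{1,\dots,l\}$, there are $a_j\in K_{\{1,\dots,j-1\}}$ with $\omega(a_j)\lesssim y_j$ such that $\cl(\{t_1-a_1,\dots,t_l-a_l\})$ contains $\Sigma$ and all nonzero first partial derivatives of the $a_j$.
\end{lemma}

\begin{proof}
We first show that every nonzero $c\in K_J$ lies in $\cl(E[t_J]\setminus\{0\})$. We use induction on the degree $e$ of $c$ over $E(t_J)$, the case $e=1$ being clear. Let $P$ be the minimal polynomial of $c$. Let $b$ be closest to $c$ among $0$ and the roots of $P'$, and put $x=c-b\neq0$. The coefficients of $Q(T)=P(b+T)=\sum m_kT^k$ have degree less than $e$. Each root $\beta$ of $Q'$ satisfies $|x-\beta|\ge|x|$, so $|x|+|\beta|\le3|x-\beta|$. Hence $\sum k|m_kx^k|\le3^{e-1}|xQ'(x)|$. Thus $Q(x)=0$ is a relation \eqref{eq:chain}, and $c=b+x$ with $|x|\le|c|$.

We now use induction on $|J|$, the empty case being trivial. By the first paragraph we may assume that $\Sigma$ consists of polynomials, contains the $t_j$, and contains all nonzero derivatives of its elements. Let $\theta=\max_{p\in\Sigma}\omega(p)/|p|$. Then $|\partial^\alpha p|\,y^\alpha\le\theta^{|\alpha|}|p|$ for $p\in\Sigma$. By Taylor's formula, every root $b\in K_{J\setminus\{j\}}$ of an element of $\Sigma$, viewed as a polynomial in $t_j$, satisfies
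\begin{equation}\label{eq:roots}
 y_j/\theta\lesssim|t_j-b| .
\end{equation}

Choose $p\in\Sigma$ of least degree with $\theta|p|\lesssim\omega(p)$, and renumber so that $\omega(p)=|\partial_lp|\,y_l$. The quotient $\partial_lp/p$ is the sum of $1/(t_l-b)$ over the roots $b$ of $p$ in the variable $t_l$. So one of these roots, say $a_l$, satisfies $|t_l-a_l|\lesssim y_l/\theta$. By minimality, every nonzero derivative $p'$ of $p$ of positive order has $\omega(p')\ll\theta|p'|$. By Taylor's formula again, substituting $a_l$ for $t_l$ changes $\iota(\partial_jp)$ only by a factor $\sim1$. Implicit differentiation of $p(t_1,\dots,t_{l-1},a_l)=0$ now gives $\omega(a_l)\lesssim y_l$.

Every element of $\Sigma$ is a product of an element of $K_{J\setminus\{l\}}$ and of factors $t_l-b=(t_l-a_l)+(a_l-b)$. By \eqref{eq:roots} we have $|t_l-a_l|\lesssim|t_l-b|$. Hence $\Sigma\subset\cl(\Sigma'\cup\{t_l-a_l\})$ for a finite set $\Sigma'\subset K_{J\setminus\{l\}}\setminus\{0\}$. Add the nonzero first derivatives of $a_l$ to $\Sigma'$ and apply the induction hypothesis.
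\end{proof}

Suppose in addition that $\iota(t_j)$ is real for all $j\in J$. Then $\iota(K_J)$ is stable under conjugation. This defines an involution $x\mapsto x^*$ of $K_J$. We denote its fixed field by $F_J$, so that $K_J=F_J[i]$.

\begin{lemma}\label{le:mean}
For every $c\in F_J$ there are $\nu_j\in\mathfrak n$ with
\[
 \frac{c-\bar c}{2i}\ =\ \sum_{j\in J}\big(\iota(\partial_jc)\,y_j+\omega(c)\,\nu_j\big)\,G_j .
\]
\end{lemma}

\begin{proof}
We may assume $c\notin E$, so that $\omega(c)>0$. Lemma~\ref{le:chart} gives $x_j=t_j-a_j$ and a chain over $\{x_1,\dots,x_l\}$ which contains $c$, the $x_j$, the $t_j$, and all nonzero $\partial_jc$ and $\partial_ka_j$. The $x_j$ form a transcendence basis. Taylor expansion with respect to this basis, followed by $\iota$, gives an $E$-algebra homomorphism
\[
 T:K_J\to\sC[[\tau_1,\dots,\tau_l]],\qquad T(x_j)=\iota(x_j)(1+\tau_j),
\]
which obeys the chain rule $dT(x)=\sum T(\partial_jx)\,dT(t_j)$.

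For members $s$ of the chain write $T(s)=\iota(s)(1+\sigma_s)$. Apply $T$ to the relation \eqref{eq:chain} for $s$ and divide by $\iota(\sum e_km_ks^{e_k})$. The result is a Laurent polynomial equation in $1+\sigma_s$ and the earlier series $1+\sigma_{s'}$. It has coefficients in $\cO$, it holds at the point $(1,\dots,1)$, and its derivative with respect to $\sigma_s$ at that point is $1$. Let $R_0\subset\cO$ be a finitely generated $\Q$-algebra containing these coefficients and the numbers
\[
 \iota(\partial_ka_j)\,y_k/y_j\qquad\text{and}\qquad\iota(\partial_jc)\,y_j/\omega(c).
\]
By the formal implicit function theorem, each $\sigma_s$ lies in $R_0[[\tau]]$ and has no constant term.

Take a second set of variables $\tau'$ and a parameter $\xi$, and let $\gamma=\tau'+\xi(\tau-\tau')$. For $x\in K_J$ put
\[
 \dot x=\frac{d}{d\xi}T(x)(\gamma),\qquad\Delta x=T(x)(\tau)-T(x)(\tau')=\int_0^1\dot x\,d\xi ,
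\]
where we integrate coefficientwise. Let $\mathcal G$ be the module over $R_0[\xi][[\tau,\tau']]$ generated by the series $\Delta t_j/y_j$. We claim that $\dot t_j\in y_j\mathcal G$. If this holds for all smaller indices, then the chain rule gives $\dot a_j\in y_j\mathcal G$, and integration gives $\Delta a_j\in y_j\mathcal G$. Since $\dot x_j=\Delta x_j$, we have $\dot t_j=\Delta t_j-\Delta a_j+\dot a_j$, which proves the claim. Integrating the chain rule for $c$ now yields
\begin{equation}\label{eq:formal}
 \Delta c-\sum_j\iota(\partial_jc)\,\Delta t_j\ =\ \omega(c)\sum_j\beta_j\,\Delta t_j/y_j
\end{equation}
with series $\beta_j\in R_0[[\tau,\tau']]$ without constant term. Multiply \eqref{eq:formal} by a small constant $\kappa\in\sR$, $\kappa>0$, and adjoin finitely many elements of $\cO$ to $R_0$. Then the series $\kappa\Delta c$, $\kappa\iota(\partial_jc)\Delta t_j$ and $\kappa\omega(c)\Delta t_j/y_j$ are $R_0$-multiples of the corresponding differences $\sigma_s(\tau)-\sigma_s(\tau')$.

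It remains to transfer this identity to $\cU$. The maps $\varphi(x)=x$ and $\psi(x)=\overline{x^*}$ are $E$-algebra homomorphisms on $K_J$. For each member $s$ of the chain, $\varphi(s)/\iota(s)$ and $\psi(s)/\iota(s)$ lie in $1+\mathfrak n$. Let $R\subset\cU$ be the $R_0$-algebra generated by these quotients, localized at its intersection with $\mathfrak n$. It is a Noetherian local ring, with completion $\hat R$. Map $R_0[[\tau,\tau']]$ to $\hat R$ by
\[
 \tau_j\mapsto\varphi(x_j)/\iota(x_j)-1,\qquad\tau'_j\mapsto\psi(x_j)/\iota(x_j)-1 .
\]
By uniqueness in Hensel's lemma, applied along the chain, $1+\sigma_s(\tau)$ maps to $\varphi(s)/\iota(s)$ and $1+\sigma_s(\tau')$ maps to $\psi(s)/\iota(s)$. So by \eqref{eq:formal} the element
\[
 \kappa\Big(c-\bar c-\sum_j\iota(\partial_jc)(t_j-\bar t_j)\Big)\in R
\]
lies in $\mathfrak a\hat R$, where $\mathfrak a=\sum_j(\mathfrak n\cap R)\,\kappa\omega(c)G_j$ is an ideal of $R$. By faithful flatness of the completion it lies in $\mathfrak a$.
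\end{proof}

\subsection*{Constructing the point}
Call $J\subset\{1,\dots,n\}$ \emph{dependent} if there is a relation $w_0+\sum_{j\in J}w_jG_j=0$ over $\cU$ in which $w_j$ is a unit for some $j\in J$. Otherwise call $J$ \emph{independent}.

\begin{lemma}\label{le:indep}
Let $J$ be independent. Then the $t_j$, $j\in J$, are algebraically independent over $E$, some admissible embedding makes all of them real, and
\begin{equation}\label{eq:thick}
 y_j\,\lambda(\partial_jp)\ll\lambda(p)\qquad\text{for all }j\in J\text{ and }p\in E[t_J].
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|J|$, the empty case being trivial. Let $l\in J$ be arbitrary. The set $J'=J\setminus\{l\}$ is independent, so we obtain $\iota$ and $F_{J'}$ as above. For $c\in F_{J'}$ and $x=t_l-c$, Lemma~\ref{le:mean} gives
\[
 y_lG_l\ =\ \sum_{j\in J'}\big(\iota(\partial_jc)\,y_j+\omega(c)\,\nu_j\big)G_j+\frac{x-\bar x}{2i}.
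\]
The last term lies in $\lambda(x)\,\cU$. Let $\beta=\max\{y_l,\omega(c)\}$. If $\lambda(x)\lesssim\beta$, then division by $\beta$ shows that $J$ is dependent. Hence $\beta\ll\lambda(x)$. Dividing by $|\lambda(x)|$ and applying \eqref{eq:rel}, we get $\im\lambda(x)\ll\lambda(x)$.

By Lemma~\ref{le:extend}(b), $t_l$ is transcendental over $K_{J'}$, and $\iota$ extends admissibly with $\iota(t_l)$ real. For $b=c_1+ic_2$ with $c_1,c_2\in F_{J'}$ we then have $y_l\ll|t_l-c_1|\le|t_l-b|$. Factoring $p$ as a polynomial in $t_l$ gives \eqref{eq:thick} for $j=l$.
\end{proof}

\begin{prop}\label{pr:point}
If $A$ carries a point-like form, then there is an $E$-embedding $\iota:K\to\sC$ with $|\iota(z_j)|<1$ for all $j$.
\end{prop}

\begin{proof}
We show by induction on $|J|$ that some admissible $\iota$ satisfies $\iota(G_j)\sim1$ for all $j\in J$.

Let $J$ be dependent, with a relation in which $w_l$ is a unit, and take the embedding $\iota$ obtained for $J\setminus\{l\}$. Apply $\iota$ to the relation and compare with \eqref{eq:rel}. This shows that $\iota(w_l)\iota(G_l)$ has standard part $\res(w_l)\ne0$. So $\iota(G_l)\sim1$.

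Let $J$ be independent, and let $\iota_0$ be the embedding from Lemma~\ref{le:indep}. Put $\iota(t_j)=\iota_0(t_j)+iy_j$ for $j\in J$. By Taylor's formula and \eqref{eq:thick}, $\iota(p)\sim\iota_0(p)$ for all $p\in E[t_J]$. So $\iota$ is an admissible embedding of $E(t_J)$. It extends to $K$ by Lemma~\ref{le:extend}, and $\iota(G_j)=1$ for $j\in J$.

For $J=\{1,\dots,n\}$ we obtain $\im\iota(t_j)>0$, that is, $|\iota(z_j)|<1$ for all $j$.
\end{proof}

\subsection*{The degree bound}

\begin{thm}\label{th:cert}
For all $n$ and $D$ there is a constant $C$ such that every irreducible variety in $\C^n$ of degree at most $D$ with margin $\eps$ has a certificate of radius $1+\eps/3$ and degree at most $C\log^2(2/\eps)$.
\end{thm}

\begin{proof}
Suppose not, and apply Lemma~\ref{le:dual} to a sequence of counterexamples. Divide the coordinates by $1+2\eps/3$ and rename $\eps/5$ as $\eps$. We obtain a sequence of varieties $W$ with margin $\eps$, and forms on $P_{k+1}(W)$, such that
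\begin{equation}\label{eq:contr}
 \|1\|=1,\qquad\|z_jp\|^2\le(1-\eps)\|p\|^2,\qquad k/\log^2(1/\eps)\to\infty .
\end{equation}
Replacing $\eps$ by $\min\{\eps,\exp(-k^{1/3})\}$, we may assume $\eps\to0$. Now pass to the ultrapower, where $\eps$ is infinitesimal and $k/\log^2(1/\eps)$ is infinite. We regard $\|\cdot\|$ as a seminorm on internal polynomials. Let $f_1,\dots,f_e$ be as in Corollary~\ref{co:loj}, and let $\pi$ be as in Section~\ref{se:ultra}. Choose a countable, conjugation-stable, algebraically closed subfield $E$ of the image of $\pi$ which contains the coefficients of all $\pi(f_l)$.

Build a tower $E[z]=A_0\subset A_1\subset\cdots$, where $A_{r+1}=A_r[Y]/(P_r)$ with $P_r$ monic and nonconstant, so that every nonconstant monic polynomial over $A_\infty=\bigcup A_r$ has a root. Each $A_r$ is a free $E[z]$-module with a monomial basis containing $1$. An element $x\in A_r$ acts by a matrix over $E[z]$, and on later members of the tower it acts by a direct sum of copies of this matrix. We let these matrices act on vectors $v$ of internal polynomials, with the orthogonal sum of the given seminorm. By \eqref{eq:contr} there is $c(x)\in\N$, independent of $r$, with $\|xv\|\le\eps^{-c(x)}\|v\|$ whenever $\deg v\le k/2$. Since $\|f_lv\|=0$, we also have $\|\pi(f_l)v\|\le\eps^N\|v\|$ for every $N\in\N$.

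We claim that there is an $E$-sesquilinear map $\langle\,,\rangle_0:A_\infty\times A_\infty\to\sC$ such that, in the notation \eqref{eq:notation} and for all $x,x'$, $j$, $l$ and integers $N\ge1$,
\begin{equation}\label{eq:conds}
\begin{gathered}
 h_0=1,\qquad h_j\ge\eps,\qquad|\langle x,x'\rangle_0|\le\eps^{-c(x)-c(x')},\qquad|\lambda(\pi(f_l))|\le\eps^N,\\
 |\lambda(xx')-\lambda(x)\lambda(x')|\le\tfrac1N|\lambda(x)\lambda(x')|+\eps^N,\\
 \big|\langle x,x'\rangle_j-h_j\lambda(x)\overline{\lambda(x')}\big|\le\tfrac1Nh_j|\lambda(x)\lambda(x')|+\eps^N .
\end{gathered}
\end{equation}
By saturation it suffices to find such a map on a given $A_r$, with the last two lines required only for one $N$ and finitely many elements $x_1,\dots,x_m$. Let $c=\max c(x_l)$, let $X_l$ act as $\eps^cx_l$, and let $v_0$ be the vector representing $1$. Apply Proposition~\ref{pr:local}, transferred to the ultrapower, to the Hermitian forms
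\[
 p\mapsto\|p(X)v_0\|^2\qquad\text{and}\qquad p\mapsto\|p(X)v_0\|^2-\|z_jp(X)v_0\|^2 ,
\]
with $\delta=\eps^{N+2c+1}$ and a sufficiently small standard $\eta$. The degrees involved are $\lesssim\log^2(1/\eps)$, hence less than $k/4$. With $v_\alpha=q_\alpha(X)v_0$, put $\langle x,x'\rangle_0=\sum_\alpha\langle xv_\alpha,x'v_\alpha\rangle$. The first line of \eqref{eq:conds} follows from $\sum\|v_\alpha\|^2=1$, from \eqref{eq:contr}, and from the operator bounds above. By \eqref{eq:local}, the numbers $\lambda(x_l)$, $\lambda(x_lx_{l'})$ and $\langle x_l,x_{l'}\rangle_j$ agree with
\[
 \eps^{-c}\mu_l,\qquad\eps^{-2c}\mu_l\mu_{l'},\qquad h_j\eps^{-2c}\mu_l\bar\mu_{l'}
\]
up to relative error $\eta$ and absolute errors $\delta\eps^{-c}$, $\delta\eps^{-2c}$ and $\delta\eps^{-2c}$. This gives the other two lines and proves the claim.

Compose the form with $\pi$. The image of $\pi$ contains no nonzero negligible number, so \eqref{eq:conds} turns into \eqref{eq:pointlike}, with $h_j>0$ and $\lambda(\pi(f_l))=0$. Thus $\mathfrak p=\ker\lambda$ is a prime ideal containing all $\pi(f_l)$, and the form descends to a point-like form on $A=A_\infty/\mathfrak p$. The fraction field of $A$ is algebraically closed, since every nonconstant monic polynomial over $A$ has a root. Proposition~\ref{pr:point} gives a point $b\in\sC^n$ with $\|b\|_\infty<1$ at which all $\pi(f_l)$ vanish. Then all $f_l(b)$ are negligible, contradicting Corollary~\ref{co:loj}.
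\end{proof}

\begin{cor}\label{co:polylog}
There is a constant $C(n,d)$ with $S(n,d,\eps)\le C(n,d)\log^{2n-4}(2/\eps)$.
\end{cor}

\begin{proof}
Let $W$ be a component of dimension $m\le n-2$. Its degree is at most $d^n$. By Theorem~\ref{th:cert} and Lemma~\ref{le:det}, a stable polynomial of degree at most $n\binom{k+m}m\deg W$ vanishes on $W$, where $k=O(\log^2(2/\eps))$. Now apply Lemma~\ref{le:reduce}.
\end{proof}

\begin{rem}
If $I$ has rational generators, then the stable polynomial can be taken rational at the cost of a factor $2$ in the degree. Indeed, multiplying by the conjugate polynomial makes it real. Stability is an open condition, and the rational elements of $I$ of bounded degree are dense among the real ones.
\end{rem}

\section{Lower bounds}\label{se:lower}

The exponential dependence on $n$ in Theorem~\ref{th:explicit} is already needed for finite sets.

\begin{prop}
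$S(n,d,\eps)\ge d^n$.
\end{prop}

\begin{proof}
For $\kappa>0$ consider the equations
\[
 z_2=\kappa z_1^d,\qquad z_{j+1}=\kappa^{1-d}z_j^d\quad(2\le j<n),\qquad z_n^d=\kappa^d2^{d^n}.
\]
Their solutions are the points $(\zeta,\kappa\zeta^d,\dots,\kappa\zeta^{d^{n-1}})$ with $\zeta^{d^n}=2^{d^n}$, so the margin is $1$. Suppose that for every $\kappa$ a stable polynomial of degree less than $d^n$ vanishes at these points. After normalization, a subsequence with $\kappa\to0$ converges to a polynomial $s\ne0$. By Hurwitz's theorem, $s(0)\ne0$. But $s(\zeta,0,\dots,0)$ has $d^n$ zeros, so it vanishes identically, a contradiction.
\end{proof}

\subsection*{A family of space curves}
For the dependence on $\eps$ we use a curve which touches the boundary of the polydisc along two arcs, lying in different faces. A stable polynomial must tell these arcs apart. The cost of doing so is given by an estimate of Zolotarev type (see Gonchar \cite{gonchar}).

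\begin{lemma}\label{le:zol}
Let $0<a<1$, and let $R$ be a rational function of degree $N$ with $|R|\le a$ on $[a,1]$ and $|R|\ge1/a$ on $i[a,1]$. Then $N\ge2\pi^{-2}\log^2(1/a)$.
\end{lemma}

\begin{proof}
Put $L=\log(1/a)$ and $\Omega=\{a<|R|<1/a\}$. The area integral of $|R'/R|^2$ over $\Omega$ equals $4\pi NL$. Let $a\le r\le1$. On the part of the quarter circle from $r$ to $ir$ which lies in $\Omega$, the integral of $|R'/R|$ is at least $2L$. By Cauchy--Schwarz, the integral of $|R'/R|^2$ is at least $8L^2/(\pi r)$. Integrating over $r$ gives $4\pi NL\ge8L^3/\pi$.
\end{proof}

\begin{thm}\label{th:lower}
Let $n\ge3$ and $d\ge4$. For all sufficiently small $\eps$ we have $S(n,d,\eps)\ge\log^2(1/\eps)/1000$.
\end{thm}

\begin{proof}
Passing to cylinders, we may assume $n=3$. Let $\chi(t)=(t-i)/(t+i)$, so that $1-|\chi(t)|^2=4\im t/|t+i|^2$. Put
\[
 \gamma(t)=\big(\chi(t),\chi(-t^2),\chi(it)\big),\qquad t\in\C\cup\{\infty\}.
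\]
Let $h=10\sqrt\eps$, and let $W\subset\C^3$ be the curve parametrized by $((1+h)\gamma_1,\gamma_2,(1+h)\gamma_3)$. It has degree at most $4$, so it is cut out by polynomials of degree at most $4$.

We check that $W$ has margin $\eps$. If a point of $W$ satisfies $|z_1|,|z_3|\le1+h/2$, then $|\gamma_1|,|\gamma_3|\le1-h/4$. Hence $t$ is finite, and $\im t$ and $\re t$ are both at least $h(1+|t|^2)/16$. It follows that
\[
 |z_2|^2-1=\frac{8\re t\,\im t}{|i-t^2|^2}\ \ge\ \frac{h^2}{32},
\]
and so $|z_2|\ge1+h^2/100=1+\eps$.

Let $s$ be a stable polynomial of degree $k$ vanishing on $W$. Put $a=h^{1/3}$. We may assume $k\le1/(4a)$, since otherwise the bound is clear. Consider the rational functions
\[
 L_j(t)=\Big(\frac{z_j}{s}\,\frac{\partial s}{\partial z_j}\Big)(\gamma(t)).
\]
For $t\in[a,1]\cup i[a,1]$ the point $\gamma(t)$ lies in the closed polydisc. So all roots $\zeta_l$ of the polynomial $\zeta\mapsto s(\zeta\gamma_1,\gamma_2,\zeta\gamma_3)$ satisfy $|\zeta_l|>1$, and one of them is $1+h$. Since $\re\frac1{\zeta-1}\ge-\frac12$ for $|\zeta|>1$, we get
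\[
 -\re(L_1+L_3)=\sum_l\re\frac1{\zeta_l-1}\ \ge\ \frac1{a^3}-\frac k2 .
\]
For $t\in[a,1]$ we have $1-|\gamma_3|=2t/(1+t)\ge a$. Factoring $s$ in the third variable gives $|L_3|\le k/a\le1/(4a^2)$, and therefore $|L_1|\ge1/(2a^3)$. On $i[a,1]$ the same estimates hold with the indices $1$ and $3$ exchanged. So $R=L_3/L_1$ satisfies the hypotheses of Lemma~\ref{le:zol}, and its degree is at most $4k$. We conclude that
\[
 k\ \ge\ \frac{\log^2(1/a)}{2\pi^2}\ =\ \frac{\log^2(1/(100\eps))}{72\pi^2},
\]
which exceeds $\log^2(1/\eps)/1000$ for small $\eps$.
\end{proof}

Together with Corollary~\ref{co:polylog} this gives the order of growth in three variables.

\begin{cor}
For every fixed $d\ge4$ we have $S(3,d,\eps)=\Theta(\log^2(1/\eps))$ as $\eps\to0$.
\end{cor}

By Lemma~\ref{le:det}, the same curves show that the exponent $2$ in Theorem~\ref{th:cert} is optimal.

\section{Outlook}\label{se:outlook}

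We have bounded the degrees in the polydisc Nullstellensatz for arbitrary ideals. They are singly exponential in the number of variables and polylogarithmic in the inverse margin. Two questions remain.

For $n\ge4$ the exponent of $\log(1/\eps)$ lies between $2$ and $2n-4$. Our certificates have degree $O(\log^2(1/\eps))$ in every dimension, so the gap arises only when we pass to the determinant in Lemma~\ref{le:det}. We do not know whether this loss is necessary.

Moreover, our two upper bounds come from different arguments, and the constant in the second one is not explicit. It is natural to ask whether a single bound of the form $(nd\log(2/\eps))^{O(n)}$ holds.

\end{document}
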